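\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\En}{\mathcal{E}_n}
\renewcommand{\O}{\mathcal{O}}
\renewcommand{\P}{\mathcal{P}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\veps}{\varepsilon}
\newcommand{\bmu}{\boldsymbol{\mu}}
\newcommand{\bnu}{\boldsymbol{\nu}}
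\newcommand{\bpi}{\boldsymbol{\pi}}

\title{Necessary and Sufficient Conditions for Continuum Limits of Graph Posteriors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study Bayesian inverse problems on the $\veps_n$-graph of $n$ uniform samples from a closed manifold of dimension $m\ge2$, with prior covariance $(\alpha+\Delta_n)^{-s/2}$. For every $s>m$, that is, whenever the continuum prior exists in $L^2$, we determine exactly when the graph-posteriors converge to the continuum posterior. They converge in $\P(TL^2)$ if and only if the graph is connected with probability tending to one and $n\veps_n^s\to0$. For convergence in the maximum norm the second condition becomes $n\veps_n^s\log n\to0$. Observations may be pointwise, and the forward map need not be smoothing. When $n\veps_n^s$ has a finite positive limit, the prior covariance acquires an explicit white noise term. As a consequence we find the sharp well-posedness threshold for fractional Laplacian interpolation on these graphs.
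\end{abstract}

\maketitle

\section{Introduction}
\subsection{Aim and Relevance}
When the domain $\M$ of an inverse problem is known only through a sample of $n$ points, the prior and the forward model can be built from a graph Laplacian $\Delta_n$. The user then has to choose a connectivity rate $\veps_n$ and a smoothness parameter $s$, and needs to know which choices give a posterior close to the one that knowledge of $\M$ would give. Garc\'ia Trillos and Sanz-Alonso \cite{GS} formulated this question and introduced the topology $\P(TL^2)$ to study it. For the inversion of the heat equation from local averages, they proved convergence of posteriors when
\begin{equation}\label{eq:old}
s>2m,\qquad \frac{(\log n)^{p_m}}{n^{1/m}}\ll\veps_n\ll \frac1{n^{1/s}},
\end{equation}
where $m=\dim\M$, $p_2=3/4$, and $p_m=1/m$ for $m\ge3$. They noted that the continuum prior only requires $s>m$, and raised the problem of pointwise observations.

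Our main result, Theorem \ref{thm:main}, replaces \eqref{eq:old} by a necessary and sufficient condition. Let $\Lambda_n\asymp n\veps_n^m$ be the mean degree, defined in \eqref{eq:laplacian}. For every $s>m$, and for averaged or pointwise observations, the graph-posteriors converge if and only if
\[
\Lambda_n-\log n\to\infty\qquad\text{and}\qquad n\veps_n^s\to0 .
\]
The first condition is the exact connectivity threshold. The theorem also gives necessary and sufficient conditions for convergence in the maximum norm and for spectrally truncated priors.

The closest work after \cite{GS} is \cite{GKSS,SY}. The first paper uses averaged observations and truncates the prior to modes for which spectral convergence is known. The second obtains rates of convergence of the priors for large $s$. We do not prove rates here. For the related problem of minimizing $\langle u,\Delta_n^{s/2}u\rangle$ under finitely many pointwise constraints, the constraints are lost in the limit if $\veps_n\gg n^{-1/s}$ \cite{DSST,WT}. Weihs and Thorpe \cite{WT} showed, on the torus and for large $s$, that they are retained if $\veps_n\lesssim n^{-4/(s-2)}$ and $\veps_n$ is not too small. They left the intermediate range open. Corollary \ref{cor} closes this gap for uniform samples and the indicator kernel. Analogous thresholds for first order energies appear in \cite{ST,MG}.

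Two difficulties have to be overcome. First, the spectral estimates of \cite{BIK,GGHS,CG} give convergence when $\Lambda_n\gg\log n$, and the uniform estimates of \cite{CGL} need denser graphs still. Near the connectivity threshold the sample has holes of size comparable to $\veps_n$. (Armstrong and Venkatraman \cite{AV} treat sparser graphs, but on the percolation cluster in a Euclidean domain, at fixed intensity.) We show that every hole is surrounded by a well-sampled shell, and use these shells to build an interpolation map. Interpolation maps are a standard tool \cite{BIK}. We also borrow the ideas of matching mass cell by cell \cite{CG} and of measuring consistency in a dual norm \cite{GLV}. Second, the high frequencies of the prior must be bounded at every vertex. For this we use Nash's inequality and his entropy method \cite{Nash}; see \cite{Barlow} for the latter on graphs. Heat kernel bounds on these graphs for $\Lambda_n\ge C\log n$, with $C$ large, were recently obtained in \cite{GTG}. Our treatment of connectivity follows Penrose \cite{Pen97,Pen03}.

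\subsection{Outline}
Section \ref{sec:setting} describes the two inverse problems, and Section \ref{sec:topology} the notions of convergence. The results are stated in Section \ref{sec:main} and proved in Section \ref{sec:proofs}.

\subsection{Notation}
Let $\M\subset\R^d$ be a smooth, compact, connected submanifold without boundary, of dimension $m\ge2$ and volume $V$, and let $\gamma$ be its normalized volume measure. The points $\x_1,\x_2,\dots$ are independent with law $\gamma$. We put $\M_n=\{\x_1,\dots,\x_n\}$ and $\gamma_n=\frac1n\sum_{i\le n}\delta_{\x_i}$. The norms of $L^2(\gamma)$, $L^2(\gamma_n)$ and $L^\infty(\gamma_n)$ are $\|\cdot\|$, $\|\cdot\|_n$ and $\|\cdot\|_{\infty,n}$, and inner products are denoted accordingly. Continuous functions on $\M$ are identified with their restrictions to $\M_n$. We write $B(x,r)=\{z\in\M:|x-z|\le r\}$, and $B_\M(x,r)$ for the closed ball in the geodesic distance $d_\M$. The volume of the unit ball of $\R^m$ is $\omega_m$. Constants $c,C>0$ never depend on $n$.

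We use the following standard facts. On a geodesic ball of small radius $r$, normal coordinates distort volumes, geodesic distances and ambient distances by factors $1+O(r^2)$. In particular
\begin{equation}\label{eq:vol}
\gamma(B(x,r))=V^{-1}\omega_mr^m\bigl(1+O(r^2)\bigr)\ \text{ as }r\to0,\qquad \gamma(B(x,r))\le Cr^m\ \text{ for all }r>0,
\end{equation}
uniformly in $x$. The eigenvalues $0=\lambda_1<\lambda_2\le\cdots$ of $-\Delta$ satisfy $\lambda_j\asymp j^{2/m}$ for $j\ge2$. The heat kernel of $\M$ at time $\tau\le4$ is at most $C\tau^{-m/2}$.

\section{Continuum and Graph Bayesian Inverse Problems}\label{sec:setting}
The setting is that of \cite{GS}, except that we also allow pointwise observations and any observation time $t\ge0$.

\subsection{Continuum Bayesian Inverse Problem}
Fix $\alpha>0$, $s>m$, $t\ge0$ and an integer $p\ge1$. Let $\{\psi_j\}$ be an orthonormal eigenbasis of $-\Delta$ in $L^2(\gamma)$, and let $\xi_1,\xi_2,\dots$ be independent standard Gaussian variables.
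\begin{enumerate}
\item The \textbf{prior} $\bpi=N(0,(\alpha-\Delta)^{-s/2})$ is the law of $\sum_j(\alpha+\lambda_j)^{-s/4}\xi_j\psi_j$. It is concentrated on $C(\M)$; see Lemma \ref{lem:tails}. For $s\le m$ the series diverges in $L^2(\gamma)$.
\item The \textbf{forward map} is $\F=e^{t\Delta}$. The case $t=0$ is regression.
\item The \textbf{observation map} $\O$ takes values in $\R^p$. It is either \emph{averaged}, $[\O v]_j=\int_{B(\x_j,\delta)}v\,d\gamma$ with $\delta>0$ fixed, or \emph{pointwise}, $[\O v]_j=v(\x_j)$.
\end{enumerate}
Let $y\in\R^p$ be the data, and let $\phi:\R^p\to\R$ be continuous and bounded below. With $\G=\O\circ\F$, the posterior is
\[
\bmu(du)\propto\exp\bigl(-\phi(y-\G u)\bigr)\,\bpi(du).
\]

\subsection{Graph Bayesian Inverse Problem}
Let $\{\veps_n\}$ be any deterministic positive sequence. Two points of $\M_n$ are joined by an edge if their Euclidean distance is at most $\veps_n$. Put $\beta=2(m+2)$ and
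\begin{equation}\label{eq:laplacian}
\Lambda_n=\frac{n\omega_m\veps_n^m}{V},\qquad w(x,z)=\frac{\beta n}{\Lambda_n\veps_n^2}\one_{\{|x-z|\le\veps_n\}},\qquad
\Delta_nu(x)=\int w(x,z)\bigl(u(x)-u(z)\bigr)\,d\gamma_n(z).
\end{equation}
This is the unnormalized graph Laplacian, scaled to approximate $-\Delta$. Its energy is
\begin{equation}\label{eq:energy}
\En(u)=\langle u,\Delta_nu\rangle_n=\frac{\beta}{n\Lambda_n\veps_n^2}\sum_{\text{edges }\{x,z\}}\bigl(u(x)-u(z)\bigr)^2 .
\end{equation}
Let $\lambda_1^n\le\dots\le\lambda_n^n$ be its eigenvalues, with eigenvectors $\psi_j^n$ orthonormal in $L^2(\gamma_n)$.
\begin{enumerate}
\item The \textbf{prior} $\bpi_n=N(0,(\alpha+\Delta_n)^{-s/2})$ is the law of $\sum_{j\le n}(\alpha+\lambda^n_j)^{-s/4}\xi_j\psi^n_j$, as in the proofs of \cite{GS}. The \emph{truncated} prior keeps only the terms $j\le k_n$.
\item The \textbf{forward map} is $\F_n=e^{-t\Delta_n}$.
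\item The \textbf{observation map} is $[\O_nv]_j=\int_{B(\x_j,\delta)}v\,d\gamma_n$ in the averaged case, and $[\O_nv]_j=v(\x_j)$ in the pointwise case.
\end{enumerate}
With $\G_n=\O_n\circ\F_n$, the graph-posterior is
\[
\bmu_n(du)\propto\exp\bigl(-\phi(y-\G_nu)\bigr)\,\bpi_n(du).
\]
We write $\bmu_n^{k_n}$ for the posterior obtained from the truncated prior.

\section{Topology}\label{sec:topology}
The space $TL^2$ of \cite{GTS} consists of the pairs $(\theta,u)$ with $\theta\in\P(\M)$ and $u\in L^2(\theta)$. The distance $d_{TL^2}$ between two pairs is the quadratic Wasserstein distance between the measures $(\mathrm{id},u)_\sharp\theta$ on $\M\times\R$. Measures on $L^2(\gamma_n)$ and on $L^2(\gamma)$ are thereby measures on $TL^2$. As in \cite{GS}, convergence in $\P(TL^2)$ means their weak convergence.

\begin{definition}
Let $\bnu_n\in\P(L^2(\gamma_n))$ and $\bnu\in\P(C(\M))$. Set
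\[
D_2(\bnu_n,\bnu)=\inf\E\min\{1,\|u_n-u\|_n\},\qquad D_\infty(\bnu_n,\bnu)=\inf\E\min\{1,\|u_n-u\|_{\infty,n}\},
\]
where the infima are over couplings of $u_n\sim\bnu_n$ and $u\sim\bnu$. We say that $\bnu_n\to\bnu$ \emph{uniformly} if $D_\infty(\bnu_n,\bnu)\to0$.
\end{definition}

The posteriors depend on the sample. Convergence \emph{in probability} or \emph{almost surely} refers to this randomness, and is measured by the L\'evy--Prokhorov metric of $\P(TL^2)$ or by $D_\infty$.

\begin{lemma}\label{lem:top}
Suppose that $\gamma_n\to\gamma$ weakly.
\begin{enumerate}
\item If $D_2(\bnu_n,\bnu)\to0$, and in particular if $\bnu_n\to\bnu$ uniformly, then $\bnu_n\to\bnu$ in $\P(TL^2)$.
\item If $\bnu_n\to\bnu$ in $\P(TL^2)$, then for every $\eta>0$ there are finitely many $f_i\in C(\M)$ with
\[
\liminf_{n}\bnu_n\bigl(\min_i\|u-f_i\|_n<\eta\bigr)\ge 3/4 .
\]
If $\bnu_n\to\bnu$ uniformly, the same holds with $\|\cdot\|_{\infty,n}$.
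\end{enumerate}
\end{lemma}

\begin{proof}
We have $d_{TL^2}((\gamma_n,u_n),(\gamma,u))\le\|u_n-u\|_n+d_{TL^2}((\gamma_n,u),(\gamma,u))$. The last term tends to zero for each continuous $u$, which gives (1). For (2), use the separability of $C(\M)$ to choose $f_i$ with $\bnu(\min_i\sup_\M|u-f_i|<\eta/2)\ge3/4$. The uniform statement follows at once. The other follows from the portmanteau theorem, since the sets $\{(\theta,u):\|u-f_i\|_{L^2(\theta)}<\eta\}$ are open in $TL^2$.
\end{proof}

\section{Main Results}\label{sec:main}
The lower bound on $\veps_n$ is the same in all our results.

\begin{assumption}\label{ass}
$\Lambda_n-\log n\to\infty$ as $n\to\infty$.
\end{assumption}

This holds if and only if the graph is connected with probability tending to one; see Lemma \ref{lem:conn}. Our first theorem concerns the kernels
\[
\K_n(x,z)=\sum_{j=2}^n(\alpha+\lambda_j^n)^{-s/2}\psi_j^n(x)\psi_j^n(z),\qquad
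\K(x,z)=\sum_{j=2}^\infty(\alpha+\lambda_j)^{-s/2}\psi_j(x)\psi_j(z).
\]
If the graph is connected, the covariance functions of $\bpi_n$ and $\bpi$ are $\alpha^{-s/2}+\K_n$ and $\alpha^{-s/2}+\K$, and both kernels also make sense for $\alpha=0$.

\begin{theorem}[Continuum limit of prior covariances]\label{thm:cov}
Let $s>m$ and $\alpha\ge0$. Suppose that Assumption \ref{ass} holds and that $n\veps_n^s\to\kappa\in[0,\infty)$. Then, in probability,
\[
\max_{i,l\le n}\bigl|\K_n(\x_i,\x_l)-\K(\x_i,\x_l)-\kappa\beta^{-s/2}\one_{\{i=l\}}\bigr|\to0 .
\]
\end{theorem}

\begin{theorem}[Continuum limit of posteriors]\label{thm:main}
Let $s>m$, $\alpha>0$ and $t\ge0$. In (1) and (2) the observations may be averaged or pointwise.
\begin{enumerate}
\item $\bmu_n\to\bmu$ in $\P(TL^2)$, in probability, if and only if Assumption \ref{ass} holds and $n\veps_n^s\to0$.
\item $\bmu_n\to\bmu$ uniformly, in probability, if and only if Assumption \ref{ass} holds and $n\veps_n^s\log n\to0$.
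\item Let the observations be averaged, and let $k_n\le n$ tend to infinity. Then $\bmu_n^{k_n}\to\bmu$ in $\P(TL^2)$, in probability, if and only if Assumption \ref{ass} holds and $k_n\veps_n^s\to0$.
\end{enumerate}
In each case, under the stated conditions, the push-forward of the graph-posterior by $\F_n$ converges to $\F_\sharp\bmu$ in the same sense. If in addition $\sum_nne^{-\Lambda_n}<\infty$, these convergences hold almost surely.
\end{theorem}

\begin{remark}
The conditions can be met for every $s>m$. Under \eqref{eq:old} we have $\Lambda_n/\log n\to\infty$, so the almost sure statement covers that range. Taking $\phi=0$ gives the corresponding results for priors. The proof of sufficiency also applies to $\alpha=0$ if the constant mode is removed from both priors.
\end{remark}

\begin{corollary}[Fractional Laplacian interpolation]\label{cor}
Under the hypotheses of Theorem \ref{thm:cov}, let $u_n$ minimize $\langle u,(\alpha+\Delta_n)^{s/2}u\rangle_n$ subject to $u(\x_j)=y_j$ for $j\le p$. Let $u_\kappa$ minimize
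\[
\|(\alpha-\Delta)^{s/4}u\|^2+\frac{\beta^{s/2}}{\kappa}\sum_{j=1}^p|u(\x_j)-y_j|^2
\]
over $H^{s/2}(\M)$, where for $\kappa=0$ the second term stands for the constraints $u(\x_j)=y_j$. Then $\max_{p<i\le n}|u_n(\x_i)-u_\kappa(\x_i)|\to0$ in probability.
\end{corollary}

Thus the constraints survive whenever $n\veps_n^s\to0$, and at the critical scale they become a quadratic penalty.

\section{Proofs of Main Results}\label{sec:proofs}
We write $\veps=\veps_n$ and $\Lambda=\Lambda_n$.

\subsection{Auxiliary Results}
In this subsection $\veps\to0$, $\Lambda\ge\log n$ and $n$ is large. The only exception is Lemma \ref{lem:conn}(2), which has its own hypothesis.

\subsubsection{Geometry of the Point Cloud}
Fix a maximal $\veps/10$-separated set $\{o_a\}$ in $(\M,d_\M)$, and partition $\M$ into the Voronoi \emph{cells} $Q_a$. Then $Q_a\subset B_\M(o_a,\veps/10)$ and $n\gamma(Q_a)\asymp\Lambda$. There are at most $Cn$ cells, and a ball of radius $L\veps$ with $L\ge1$ meets at most $CL^m$ of them. Two cells are \emph{neighbors} if $d_\M(o_a,o_b)\le 4\veps/5$. Any two sample points in equal or neighboring cells are joined by an edge. A cell is \emph{sparse} if $\gamma_n(Q_a)<\gamma(Q_a)/2$. Let $\vartheta=(\log n)^{-1/(m+3)}$.

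\begin{lemma}\label{lem:reg}
There are a constant $C_0$ and an integer $K\ge2$, depending only on $\M$, such that the following hold with probability at least $1-Cn^{-2}$.
\begin{enumerate}
\item[(R1)] $\gamma_n(Q_a)\le C_0\veps^m$ for every $a$.
\item[(R2)] No geodesic ball of radius $\veps\log^2n$ contains the centers of $K$ sparse cells. If $\Lambda\ge C_0\log n$, no cell is sparse.
\item[(R3)] There is a coupling $\varpi$ of $\gamma$ and $\gamma_n$ with $\varpi(|x-x'|>\vartheta\veps)\le\vartheta$.
\end{enumerate}
\end{lemma}

\begin{proof}
(R1) follows from Chernoff's inequality and a union bound. If $k$ given cells are sparse, their union holds less than half of its expected number of points. This has probability at most $e^{-ck\Lambda}$, with $c$ independent of $k$. Taking $k=1$ gives the second claim of (R2). At most $Cn(C\log^{2m}n)^{K-1}$ sets of $K$ centers fit in a ball of radius $\veps\log^2n$, so the first claim follows if $cK\ge4$.

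For (R3), partition $\M$ into $N\le C(\vartheta\veps)^{-m}$ sets $A_l$ of diameter at most $\vartheta\veps$. Matching mass inside each $A_l$ leaves at most $T=\sum_l|\gamma_n(A_l)-\gamma(A_l)|$ unmatched. Now $\E T\le\sqrt{N/n}\le C(\vartheta^m\Lambda)^{-1/2}\le C\vartheta^{3/2}\le\vartheta/2$. Moving one sample point changes $T$ by at most $2/n$, so McDiarmid's inequality gives $\Prob(T>\vartheta)\le e^{-n\vartheta^2/8}$.
\end{proof}

We call $\M_n$ \emph{regular} if (R1)--(R3) hold. A subset of $\M$ is \emph{safe} if it meets no sparse cell. Put $R=100K\veps$.

\begin{lemma}\label{lem:shell}
If $\M_n$ is regular, there are radii $r_a\in[R,2R]$ such that the shells
\[
S_a=\{x:r_a\le d_\M(x,o_a)\le r_a+2\veps\}
\]
are connected and safe. If $Q_a$ and $Q_b$ are neighbors, then $S_a\cup S_b$ lies in a connected safe subset of $B_\M(o_a,3R)$.
\end{lemma}

\begin{proof}
By (R2), fewer than $K$ sparse cells meet $B_\M(o_a,3R)$. No cell meets two of the $K$ shells with inner radii $R+3l\veps$, $0\le l<K$, so one of them is safe. It is connected because $m\ge2$ and $3R$ is below the injectivity radius.

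Choose $K$ unit tangent vectors $v_l$ at $o_a$ with mutual angles at least $2\pi/K$. The segments $\{\exp_{o_a}(rv_l):R-\veps\le r\le2R+\veps\}$ are at mutual distance at least $(R-\veps)\sin(\pi/K)>\veps$, so one of them is safe. Along it the distances to $o_a$ and to $o_b$ both pass from below $R$ to above $2R$. Hence it meets $S_a$ and $S_b$.
\end{proof}

We shall use two further observations.
\begin{enumerate}
\item[(O1)] Any two cells that meet a connected set are linked by a chain of distinct cells that meet the set, with consecutive cells neighbors. This holds because cells whose closures intersect are neighbors.
\item[(O2)] A path in the graph from $Q_a$ to $\{d_\M(\cdot,o_a)\ge r_a\}$ first enters the latter set at a vertex of $S_a$. This holds because edges have geodesic length at most $2\veps$.
\end{enumerate}

\begin{lemma}\label{lem:conn}
\begin{enumerate}
\item The graph is disconnected with probability at most $C(ne^{-\Lambda}+n^{-2})$.
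\item Suppose instead that $\Lambda\le\log n+b$ along a subsequence, for a constant $b$. Along it, the probability of having at least $p+1$ isolated vertices has positive lower limit.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $L=400K$. For $x,z\in\M$ with $0<r=|x-z|\le L\veps$, put
\[
W(x,z)=\bigl(B(x,\veps)\cup B(z,\veps)\bigr)\setminus\bigl(B(x,r)\cap B(z,r)\bigr).
\]
We claim that, for small $\veps$,
\begin{equation}\label{eq:W}
n\gamma(W(x,z))\ge\Lambda\bigl(1+cr/\veps-C\veps^2\bigr).
\end{equation}
Passing to normal coordinates changes each of the four balls by a set of volume $O(\veps^{m+2})$. So we may work in $\R^m$, with points $\zeta=(\zeta_1,\zeta')$, $x=0$ and $z=(r,0)$. The lens $B(x,r)\cap B(z,r)$ lies in the slab $0\le\zeta_1\le r$, and outside this slab $W$ contains two half-balls of radius $\veps$. Inside the slab it contains
\[
\{0<\zeta_1<r/(9L^2),\ \veps/2\le|\zeta'|\le3\veps/4\},
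\]
where $|\zeta|<\veps$ and $|\zeta-z|^2\ge r^2-2\veps^2/9+\veps^2/4>r^2$. This set has volume $cr\veps^{m-1}$, which proves \eqref{eq:W}.

(1) Suppose that $\M_n$ is regular. If $\Lambda\ge C_0\log n$, no cell is sparse and the graph is connected by (O1). So assume $\Lambda<C_0\log n$, which gives $\Lambda\veps^2=o(1)$. By Lemma \ref{lem:shell} and (O1), all vertices in cells that meet a shell belong to one component. By (O2), every other component has diameter at most $4R=L\veps$.

By \eqref{eq:vol}, the expected number of isolated vertices is at most $Cne^{-\Lambda}$. If the Euclidean diameter of a larger component is attained at $x,z$, then the component lies in the lens, so $W(x,z)$ contains no sample point. By \eqref{eq:W} and \eqref{eq:vol}, the expected number of such pairs with $|x-z|\le L\veps$ is at most
\[
Cn^2e^{-\Lambda}\iint e^{-c\Lambda|x-z|/\veps}\,d\gamma(x)\,d\gamma(z)\le Cn^2e^{-\Lambda}(\veps/\Lambda)^m\le Cne^{-\Lambda}.
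\]

(2) The number of isolated vertices is nonincreasing in $\veps$, so we may take $\Lambda=\log n+b$. Its $k$-th factorial moment is
\[
\frac{n!}{(n-k)!}\int\one_{\{|z_i-z_j|>\veps\ \forall i\ne j\}}\Bigl(1-\gamma\Bigl(\bigcup_iB(z_i,\veps)\Bigr)\Bigr)^{n-k}d\gamma^{\otimes k}(z).
\]
By \eqref{eq:vol}, configurations with all distances larger than $2\veps$ contribute $e^{-bk}+o(1)$. Split any other configuration into clusters by linking points at distance at most $2\veps$. Balls from different clusters are disjoint. A singleton contributes a bounded factor. By \eqref{eq:W}, a cluster of $l\ge2$ points contributes a factor at most $Cn\Lambda^{l-1}e^{-(1+c)\Lambda}=o(1)$. So the factorial moments tend to $e^{-bk}$, and the number of isolated vertices is asymptotically Poisson with mean $e^{-b}$.
\end{proof}

\subsubsection{Interpolation and Spectral Convergence}
Given the sample, call $n$ \emph{good} if $\M_n$ is regular and the graph is connected. In the rest of this subsection the sample is fixed and $n\to\infty$ through good values. By (R3), $\gamma_n\to\gamma$ weakly.

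Let $\rho=\veps$ if $\Lambda\ge C_0\log n$, and $\rho=\veps\log n$ otherwise. In the second case $\rho\le Cn^{-1/m}\log^2n$. Since $s>m$, in both cases
\begin{equation}\label{eq:rho}
\rho\to0,\qquad \rho^s\le\veps^s+o\bigl(1/(n\log n)\bigr).
\end{equation}
For a Lipschitz function $F$, let $G_F(x)$ be its Lipschitz constant on $B_\M(x,4\veps)$, and let $[F]=\|G_F\|+\|G_F\|_n$. For $x,z$ in the same cell, $|F(x)|\le|F(z)|+\veps G_F(z)$. Squaring, averaging in $z$ and using (R1) gives
\begin{equation}\label{eq:sampling}
\|F\|_n\le C\|F\|+C\veps[F].
\end{equation}

\begin{lemma}\label{lem:interp}
There are a linear map $\J$ from $L^2(\gamma_n)$ to the Lipschitz functions on $\M$, and a set $\B$ with $\gamma_n(\B)\le C(\log n)^{-4}$, such that for all $u$
\begin{gather}
[\J u]^2\le C\En(u),\qquad \|\J u\|_{L^1(\gamma)}\le C\|u\|_{L^1(\gamma_n)},\label{eq:J1}\\
\|(u-\J u)\one_{\B^c}\|_n^2\le C\veps^2\En(u),\qquad\|u-\J u\|_n^2\le C\rho^2\En(u).\label{eq:J2}
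\end{gather}
\end{lemma}

\begin{proof}
Let $e_a$ be the sum of $(u(x)-u(z))^2$ over the edges with both ends in $B_\M(o_a,4R)$. These balls have bounded overlap, so by \eqref{eq:energy}
\begin{equation}\label{eq:overlap}
\sum_ae_a\le Cn\Lambda\veps^2\En(u).
\end{equation}
For a non-sparse cell $Q_b$, let $\bar u_b$ be the mean of $u$ over its vertices. Two neighboring non-sparse cells are completely joined, by at least $c\Lambda^2$ edges. We apply Jensen's inequality to each step of a chain as in (O1), which has bounded length. This gives
\begin{equation}\label{eq:chain}
|\bar u_b-\bar u_{b'}|^2\le C\Lambda^{-2}e_a
\end{equation}
whenever $Q_b$ and $Q_{b'}$ meet the same connected safe subset of $B_\M(o_a,3R)$.

For each $a$ choose a cell $Q_{a^*}$ that meets $S_a$, and put $\hat u_a=\bar u_{a^*}$. Normalize the functions $(\veps/5-d_\M(\cdot,o_a))_+$ to a partition of unity $\{\chi_a\}$. Then $|\nabla\chi_a|\le C/\veps$, and the support of $\chi_a$ meets only $Q_a$ and its neighbors. Define $\J u=\sum_a\hat u_a\chi_a$. By Lemma \ref{lem:shell} and \eqref{eq:chain}, $|\hat u_a-\hat u_b|^2\le C\Lambda^{-2}e_a$ for neighbors. Hence, on $Q_a$,
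\begin{equation}\label{eq:local}
|\J u-\hat u_a|^2\le C\Lambda^{-2}e_a,\qquad |\nabla\J u|^2\le C(\veps\Lambda)^{-2}e_a\quad\text{a.e.}
\end{equation}
By (R1) and \eqref{eq:overlap}, $[\J u]^2\le C\veps^m(\veps\Lambda)^{-2}\sum_ae_a\le C\En(u)$. The $L^1$ bound holds because $\veps^m|\hat u_a|\le C\int_{Q_{a^*}}|u|\,d\gamma_n$ and each cell is chosen as $Q_{a^*}$ at most $C$ times.

Let $\B$ be the union of the cells $Q_a$ for which $B_\M(o_a,3R)$ is not safe. It is empty if $\Lambda\ge C_0\log n$. Otherwise (R2) shows that at most $C(\veps\log^2n)^{-m}$ cells are sparse, so $\gamma_n(\B)\le C(\log n)^{-2m}\le C(\log n)^{-4}$.

Suppose that $Q_a\not\subset\B$. Its vertices form a complete graph, so $\sum_{x\in Q_a\cap\M_n}|u(x)-\bar u_a|^2\le Ce_a/\Lambda$. Moreover \eqref{eq:chain} applies to $\bar u_a-\hat u_a$. With \eqref{eq:local} we obtain
\[
\int_{Q_a}|u-\J u|^2\,d\gamma_n\le \frac{Ce_a}{n\Lambda}.
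\]
Summing with \eqref{eq:overlap} gives the first bound in \eqref{eq:J2}.

Now let $x$ be a vertex in $Q_a\subset\B$. The shell $S_a$ contains a whole non-sparse cell, hence a vertex. As the graph is connected, there is a shortest path from $x$ to $\{d_\M(\cdot,o_a)\ge r_a\}$. By (O2) it stays in $B_\M(o_a,3R)$ and ends at some $z\in S_a$. Being shortest, it has at most two vertices in any cell, so its length is bounded and $|u(x)-u(z)|^2\le Ce_a$. If $z\in Q_b$, then $|u(z)-\bar u_b|^2\le e_a$, and \eqref{eq:chain} applies to $\bar u_b-\hat u_a$. Therefore $|u(x)-\J u(x)|^2\le Ce_a$, and
\[
\int_\B|u-\J u|^2\,d\gamma_n\le\frac{C\Lambda}n\sum_ae_a\le C\Lambda^2\veps^2\En(u).
\]
Since $\Lambda\veps\le C_0\rho$ whenever $\B$ is nonempty, the second bound follows.
\end{proof}

Combining the lemma with \eqref{eq:sampling} gives
\begin{equation}\label{eq:key}
\|u\|_n^2\le C\|\J u\|^2+C\rho^2\En(u).
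\end{equation}
Let $2\le j\le n$. The functions $u$ with $\J u\perp\psi_1,\dots,\psi_{j-1}$ form a subspace of codimension at most $j-1$, on which $\|\J u\|^2\le C\En(u)/\lambda_j$. By \eqref{eq:key} and the min-max principle,
\begin{equation}\label{eq:weyl}
1/\lambda_j^n\le C\bigl(j^{-2/m}+\rho^2\bigr).
\end{equation}

\begin{lemma}\label{lem:cons}
Let $f\in C^\infty(\M)$.
\begin{enumerate}
\item If $\|F_n\|+[F_n]$ is bounded, then $\langle F_n,\Delta_nf\rangle_n+\langle F_n,\Delta f\rangle\to0$.
\item If $\En(u_n)$ is bounded, then $\langle u_n-\J u_n,\Delta_nf\rangle_n\to0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Define $\Delta^\veps$ as $\Delta_n$ in \eqref{eq:laplacian}, with $\gamma$ in place of $\gamma_n$. In normal coordinates at $x$, the set $B(x,\veps)$ differs from the round ball by volume $O(\veps^{m+2})$, and the volume density is $1+O(\veps^2)$. A Taylor expansion therefore gives $\Delta^\veps f=-\Delta f+O(\veps)$ uniformly.

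Let $\ell(x,z)=\veps^{-m}\one_{\{|x-z|\le\veps\}}H(x,z)$, where either
\[
H=\frac{f(x)-f(z)}{\veps},\quad G=1,\qquad\text{or}\qquad H=\frac{(f(x)-f(z))(F_n(x)-F_n(z))}{\veps^2},\quad G=G_{F_n}.
\]
We claim that in both cases
\begin{equation}\label{eq:ell}
\iint|\ell(x,z)-\ell(x',z')|\,d\varpi(x,x')\,d\varpi(z,z')\le C(\sqrt\vartheta+\veps^2)(\|G\|+\|G\|_n)\to0 .
\end{equation}
By \eqref{eq:vol} and (R1), $\int|\ell(x,z)|\,d\gamma(z)\le CG(x)$ and $\int|\ell(x',z')|\,d\gamma_n(z')\le CG(x')$. So by (R3) and the Cauchy--Schwarz inequality, the region $|x-x'|>\vartheta\veps$ contributes at most $C\sqrt\vartheta(\|G\|+\|G\|_n)$. By symmetry, so does the region $|z-z'|>\vartheta\veps$. Elsewhere the integrand is at most
\[
C\veps^{-m}G(x)\Bigl(\vartheta\one_{\{|x-z|\le2\veps\}}+\one_{\{||x-z|-\veps|\le2\vartheta\veps\}}\Bigr).
\]
By \eqref{eq:vol}, its integral against $\gamma\otimes\gamma$ is at most $C(\vartheta+\veps^2)\|G\|$. This proves \eqref{eq:ell}.

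With the second choice of $H$, \eqref{eq:ell} gives $\langle F_n,\Delta_nf\rangle_n-\langle F_n,\Delta^\veps f\rangle\to0$, and (1) follows. With the first choice it gives $\veps\|\Delta_nf\|_{L^1(\gamma_n)}\le\veps\|\Delta^\veps f\|_{L^1(\gamma)}+o(1)\to0$. Also $\veps\|\Delta_nf\|_{\infty,n}\le C$ by (R1), so $\veps\|\Delta_nf\|_n\to0$. Splitting over $\B^c$ and $\B$ and using \eqref{eq:J2},
\[
|\langle u_n-\J u_n,\Delta_nf\rangle_n|\le C\veps\|\Delta_nf\|_n+C\rho\,\veps^{-1}\gamma_n(\B)^{1/2}\to0 .\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:spec}
For every $j$, $\lambda_j^n\to\lambda_j$. Every subsequence has a further subsequence along which $\|\psi_j^n-\psi_j\|_n\to0$ for all $j$, for some orthonormal eigenbasis $\{\psi_j\}$ of $-\Delta$.
\end{lemma}

\begin{proof}
For smooth $f,g$ we have $\langle g,f\rangle_n\to\langle g,f\rangle$, and $\langle g,\Delta_nf\rangle_n\to\langle g,-\Delta f\rangle$ by Lemma \ref{lem:cons}(1). The min-max principle gives $\limsup_n\lambda_j^n\le\lambda_j$. By \eqref{eq:J1} and Poincar\'e's inequality, $\J\psi_j^n$ is then bounded in $H^1(\M)$. Along a diagonal subsequence, $\lambda_j^n\to\tilde\lambda_j\le\lambda_j$ and $\J\psi_j^n\to\tilde\psi_j$ in $L^2(\gamma)$ for all $j$. By \eqref{eq:J2} and \eqref{eq:sampling}, for every smooth $g$,
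\begin{equation}\label{eq:approx}
\limsup_n\|\psi_j^n-g\|_n\le C\|\tilde\psi_j-g\|.
\end{equation}
Approximating each $\tilde\psi_j$ by smooth functions, we deduce that the $\tilde\psi_j$ are orthonormal and that $\langle\psi_j^n,f\rangle_n\to\langle\tilde\psi_j,f\rangle$ for smooth $f$. Lemma \ref{lem:cons} now yields
\[
\tilde\lambda_j\langle\tilde\psi_j,f\rangle=\lim_n\langle\psi_j^n,\Delta_nf\rangle_n=\langle\tilde\psi_j,-\Delta f\rangle .
\]
Thus $\tilde\psi_1,\dots,\tilde\psi_j$ are orthonormal eigenfunctions with eigenvalues at most $\tilde\lambda_j$. This forces $\tilde\lambda_j=\lambda_j$ for all $j$, so the $\tilde\psi_j$ span every eigenspace. Finally take $g=\tilde\psi_j$ in \eqref{eq:approx}.
\end{proof}

\subsubsection{Heat Kernel Estimates}
Let $P_\tau(x,z)=\sum_je^{-\tau\lambda_j^n}\psi_j^n(x)\psi_j^n(z)$. For $\tau>0$, $P_\tau(x,\cdot)$ is a positive probability density with respect to $\gamma_n$. Its maximum $h_n(\tau)=\max_{x,z}P_\tau(x,z)$ is attained on the diagonal and lies in $[1,n]$.

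\begin{lemma}\label{lem:heat}
For $0<\tau\le1$,
\[
h_n(\tau)\le C\tau^{-m/2}+Cn\min\{1,\rho^2/\tau\}^s .
\]
In particular, if $n\veps^s$ is bounded, then $h_n(\tau)\le C\tau^{-s/2}$.
\end{lemma}

\begin{proof}
Splitting $F=(F-e^{r^2\Delta}F)+e^{r^2\Delta}F$ gives $\|F\|^2\le Cr^2\|\nabla F\|^2+Cr^{-m}\|F\|_{L^1(\gamma)}^2$ for $0<r\le2$. By \eqref{eq:key} and \eqref{eq:J1}, there is $C_1\ge1$ such that
\[
\|u\|_n^2\le C_1r^2\En(u)+C_1r^{-m}\|u\|^2_{L^1(\gamma_n)},\qquad\rho\le r\le2 .
\]
Fix $x$ and let $U(\tau)=\|P_\tau(x,\cdot)\|_n^2=P_{2\tau}(x,x)$. Then $U(0)=n$ and
\[
U'=-2\En(P_\tau(x,\cdot))\le-\frac{2U}{C_1r^2}+2r^{-m-2}.
\]
Choose $r=r(\tau)$ with $r^2=\rho^2+2\tau/(C_1s)$. The inequality becomes $(r^{2s}U)'\le2r^{2s-m-2}$, and integration gives $U\le n(\rho/r)^{2s}+Cr^{-m}$. This proves the first claim. The second follows from \eqref{eq:rho} and $\min\{1,\rho^2/\tau\}^s\le\rho^s\tau^{-s/2}$.
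\end{proof}

\begin{lemma}\label{lem:unif}
If $n\veps^s$ is bounded, then $\|\psi_j^n-\psi_j\|_{\infty,n}\to0$ along the subsequence in Lemma \ref{lem:spec}.
\end{lemma}

\begin{proof}
We first show that, for fixed smooth $f$ and $0<\tau\le1$,
\begin{equation}\label{eq:disp}
\|e^{-\tau\Delta_n}f-f\|_{\infty,n}\le C\sqrt{\tau\log(e/\tau)} .
\end{equation}
Fix $x$ and write $v=P_\tau(x,\cdot)$. The entropy $\mathrm{Ent}(\tau)=\int v\log v\,d\gamma_n$ satisfies
\[
0\le\mathrm{Ent}(\tau)\le\log h_n(\tau)\le C\log(e/\tau),\qquad -\mathrm{Ent}'(\tau)=I(\tau):=\langle\Delta_nv,\log v\rangle_n .
\]
For $a,b>0$ we have $(a-b)^2\le\frac{a+b}2(a-b)(\log a-\log b)$. By the Cauchy--Schwarz inequality and (R1),
\[
\Bigl|\frac{d}{d\tau}e^{-\tau\Delta_n}f(x)\Bigr|^2=\langle\Delta_nv,f\rangle_n^2\le I(\tau)\iint w(z,z')v(z)\bigl(f(z)-f(z')\bigr)^2d\gamma_n(z)\,d\gamma_n(z')\le CI(\tau).
\]
Moreover $\int_{\tau/2}^\tau\sqrt I\le\sqrt{\tau\,\mathrm{Ent}(\tau/2)}$. Summing over the intervals $[2^{-k-1}\tau,2^{-k}\tau]$ gives \eqref{eq:disp}.

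Now write
\[
e^{-\tau\lambda_j^n}\psi_j^n-\psi_j=e^{-\tau\Delta_n}(\psi_j^n-\psi_j)+(e^{-\tau\Delta_n}\psi_j-\psi_j).
\]
The first term on the right is bounded at every vertex by $h_n(\tau)\|\psi_j^n-\psi_j\|_n$, which tends to zero for fixed $\tau$. Hence
\[
\limsup_n\|\psi_j^n-\psi_j\|_{\infty,n}\le Ce^{\tau\lambda_j}\sqrt{\tau\log(e/\tau)}+(e^{\tau\lambda_j}-1)\sup_\M|\psi_j| .
\]
Letting $\tau\to0$ finishes the proof.
\end{proof}

From now on $\E$ denotes expectation over the $\xi_j$ only, and $o_J(1)$ is a quantity independent of $n$ that vanishes as $J\to\infty$.

\begin{lemma}\label{lem:tails}
Suppose that $n\veps^s$ is bounded, and let $|g_j|\le(\lambda_j^n)^{-s/4}$ for $j\ge2$. For each large $J$ and all sufficiently large $n$,
\begin{align}
\max_{x\in\M_n}\sum_{j>J}(\lambda_j^n)^{-s/2}\psi_j^n(x)^2&\le o_J(1)+Cn\rho^s,\label{eq:tail1}\\
\E\Bigl\|\sum_{j>J}g_j\xi_j\psi_j^n\Bigr\|_{\infty,n}&\le o_J(1)+C\sqrt{n\rho^s\log n}.\label{eq:tail2}
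\end{align}
For the eigenpairs of $-\Delta$, with suprema over $\M$, both left-hand sides are $o_J(1)$.
\end{lemma}

\begin{proof}
For $k\ge1$ let $I_k=\{j:4^{k-1}<\lambda_j^n\le4^k\}$. By Lemma \ref{lem:heat},
\begin{equation}\label{eq:block}
\begin{split}
\sigma_k^2:=\max_x\sum_{j\in I_k}(\lambda_j^n)^{-s/2}\psi_j^n(x)^2&\le C2^{-ks}h_n(4^{-k})\\
&\le C2^{-k(s-m)}+Cn\rho^s\min\{2^k\rho,(2^k\rho)^{-1}\}^s .
\end{split}
\end{equation}
For large $n$, the indices $j>J$ lie in blocks with $4^k\ge\lambda_J/2$. Summing the geometric series over these blocks gives \eqref{eq:tail1}.

Let $Y_k=\sum_{j\in I_k,\,j>J}g_j\xi_j\psi_j^n$ and $\tau=4^{-k}$. Then $Y_k=e^{-\tau\Delta_n}Z_k$, where $Z_k$ is a centered Gaussian vector with variance at most $e^2\sigma_k^2$ at each vertex. For $l\ge2$, Jensen's inequality gives $\|Y_k\|_{\infty,n}^l\le h_n(\tau)\int|Z_k|^l\,d\gamma_n$. Hence $\E\|Y_k\|_{\infty,n}\le Ch_n(\tau)^{1/l}\sqrt l\,\sigma_k$. Take $l=2+\log h_n(\tau)$, which is at most $C\min\{k,\log n\}$. Then
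\[
\E\|Y_k\|_{\infty,n}\le C\sqrt k\,2^{-k(s-m)/2}+C\sqrt{n\rho^s\log n}\,\min\{2^k\rho,(2^k\rho)^{-1}\}^{s/2},
\]
and \eqref{eq:tail2} follows by summation. On $\M$ the same argument applies with the heat kernel bound $C\tau^{-m/2}$, so the terms containing $\rho$ are absent.
\end{proof}

In particular, the series defining $\bpi$ converges in mean in $C(\M)$, and the series defining $\K$ converges uniformly.

\subsection{Proof of Main Results}
Under Assumption \ref{ass} and with $\veps\to0$, Lemmas \ref{lem:reg} and \ref{lem:conn} show that $n$ is good with probability at least $1-C(ne^{-\Lambda}+n^{-2})\to1$. If $\sum_nne^{-\Lambda_n}<\infty$, then almost surely all large $n$ are good. So to prove the convergence statements it is enough to prove them, for almost every sample, along good $n$. The limits do not depend on the choice of the eigenbasis $\{\psi_j\}$. We may therefore also pass to a subsequence as in Lemma \ref{lem:spec}.

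\subsubsection{Proof of Theorem \ref{thm:cov}}
By Lemmas \ref{lem:spec} and \ref{lem:unif}, the terms $j\le J$ of $\K_n$ converge uniformly to those of $\K$. The remaining terms of $\K$ sum to $o_J(1)$. If $\kappa=0$, the theorem follows from \eqref{eq:tail1}, \eqref{eq:rho} and the Cauchy--Schwarz inequality.

Let $\kappa>0$. Then $\Lambda\asymp n^{1-m/s}$ and $\rho=\veps$. By \eqref{eq:vol} and Chernoff's inequality, the vertex degrees $d_i$ satisfy $\max_i|d_i/\Lambda-1|\to0$ almost surely. Fix $\eta\in(0,1)$. By \eqref{eq:block}, the terms with $j>J$ and $\veps^2\lambda_j^n\le\eta$ contribute at most $o_J(1)+C\eta^{s/2}$ in absolute value. The terms with $\veps^2\lambda_j^n>\eta$ contribute to $\K_n(\x_i,\x_l)$ the matrix entry
\[
n\veps^s\,[g_n(\veps^2\Delta_n)]_{il},\qquad g_n(r)=(\alpha\veps^2+r)^{-s/2}\one_{\{r>\eta\}} .
\]
We have $|g_n(r)-g_n(\beta)|\le C_\eta|r-\beta|$ for $r\ge0$. Let $\mathbf e_i$ be the coordinate vectors of $\R^n$. By the spectral theorem, in the Euclidean norm,
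\[
\bigl|\bigl(g_n(\veps^2\Delta_n)-g_n(\beta)\bigr)\mathbf e_i\bigr|\le C_\eta\bigl|(\veps^2\Delta_n-\beta)\mathbf e_i\bigr|=C_\eta\beta\Bigl(\Bigl(\frac{d_i}\Lambda-1\Bigr)^2+\frac{d_i}{\Lambda^2}\Bigr)^{1/2}\to0
\]
uniformly in $i$. This contribution therefore tends uniformly to $\kappa\beta^{-s/2}\one_{\{i=l\}}$. We conclude by letting $J\to\infty$ and $\eta\to0$. \qed

\subsubsection{Proof of Theorem \ref{thm:main}}
We set $k_n=n$ in parts (1) and (2), and write $\bmu_n$ for the graph-posterior in all three parts.

\medskip\noindent\textbf{Sufficiency.}
In each part the conditions imply $\veps\to0$. By the strong law of large numbers and the separability of $C(\M)$, we may assume that
\begin{equation}\label{eq:lln}
\int_{B(\x_j,\delta)}f\,d\gamma_n\to\int_{B(\x_j,\delta)}f\,d\gamma\qquad\text{for all }f\in C(\M),\ j\le p .
\end{equation}
For $\tau\in\{0,t\}$ define
\[
X^n_\tau=\sum_{j\le k_n}e^{-\tau\lambda_j^n}(\alpha+\lambda_j^n)^{-s/4}\xi_j\psi_j^n,\qquad X_\tau=\sum_{j\ge1}e^{-\tau\lambda_j}(\alpha+\lambda_j)^{-s/4}\xi_j\psi_j .
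\]
Then $X_0^n$ and $X_0$ are draws from the priors, $X_t^n=\F_nX_0^n$ and $X_t=\F X_0$. We claim that
\begin{align}
\E\|X^n_\tau-X_\tau\|_n^2&\to0&&\text{if }k_n\veps^s\to0,\label{eq:c1}\\
\max_{x\in\M_n}\E|X^n_\tau(x)-X_\tau(x)|^2&\to0&&\text{if }n\veps^s\to0,\label{eq:c2}\\
\E\|X^n_\tau-X_\tau\|_{\infty,n}&\to0&&\text{if }n\veps^s\log n\to0.\label{eq:c3}
\end{align}
Split both series at an index $J$. The first $J$ terms converge by Lemma \ref{lem:spec} in the case of \eqref{eq:c1}, and by Lemma \ref{lem:unif} in the other two. The continuum tail is $o_J(1)$ in all three senses, by Lemma \ref{lem:tails}. For \eqref{eq:c1}, the expected squared norm of the discrete tail is, by \eqref{eq:weyl}, at most
\[
\sum_{J<j\le k_n}(\lambda_j^n)^{-s/2}\le CJ^{1-s/m}+Ck_n\rho^s .
\]
For \eqref{eq:c2} and \eqref{eq:c3} the discrete tail is bounded by \eqref{eq:tail1} and \eqref{eq:tail2}. In view of \eqref{eq:rho}, the claims follow on letting $n\to\infty$ and then $J\to\infty$.

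It follows that $\G_nX_0^n\to\G X_0$ in probability with respect to the $\xi_j$. For averaged observations this is a consequence of \eqref{eq:c1} and \eqref{eq:lln}, and for pointwise observations of \eqref{eq:c2}. Since $e^{-\phi}$ is bounded, continuous and positive,
\[
q_n:=\frac{e^{-\phi(y-\G_nX_0^n)}}{\E\, e^{-\phi(y-\G_nX_0^n)}}\longrightarrow q:=\frac{e^{-\phi(y-\G X_0)}}{\E\, e^{-\phi(y-\G X_0)}}\quad\text{in }L^1,
\]
and $q$ is bounded. When the law of the $\xi_j$ is weighted by $q_n$, the variable $X_0^n$ has law $\bmu_n$. When it is weighted by $q$, the variable $X_0$ has law $\bmu$. The law of $(X_0^n,X_0)$ under the weight $\min\{q_n,q\}$ can thus be completed to a coupling of the posteriors, by adding mass at most $\E|q_n-q|$. Therefore
\[
D_2(\bmu_n,\bmu)\le\E\bigl[q\,\|X_0^n-X_0\|_n\bigr]+\E|q_n-q|\to0 .
\]
Lemma \ref{lem:top}(1) gives convergence in parts (1) and (3). The same bound for $D_\infty$, with \eqref{eq:c3}, gives it in part (2). Using the pair $(X_t^n,X_t)$ with the same weights gives the convergence of the push-forwards.

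\medskip\noindent\textbf{Necessity.}
The data cannot remove the prior fluctuations in $\ker\G_n$, a subspace of codimension at most $p$. To make this precise, let $\mathcal C_n$ be the prior covariance operator on $L^2(\gamma_n)$, and let $\Pi_E$ denote the orthogonal projection onto a subspace $E$. Suppose that
\[
E\subset\ker\G_n,\qquad \mathcal C_n\ge\sigma^2\Pi_E .
\]
A prior draw can then be written as $X'+\sigma Z$, with $Z\sim N(0,\Pi_E)$ independent of $X'$. The likelihood depends on $X'$ only. Under the posterior, $Z$ therefore keeps its law and stays independent of $X'$. Anderson's inequality \cite{And} states that translating a symmetric convex set does not increase its measure under a centered Gaussian law. Thus, for every seminorm $N$, every $f$ and every $\eta>0$,
\begin{equation}\label{eq:and}
\bmu_n\bigl(N(u-f)<\eta\bigr)\le\Prob\bigl(\sigma N(Z)<\eta\bigr).
\end{equation}

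Let $V_n=\mathrm{span}\{\psi_1^n,\dots,\psi_{k_n}^n\}$. Fix a sample with $\gamma_n\to\gamma$ weakly. We show that convergence along a subsequence fails in each of the following situations.

\smallskip\emph{(a) If $\mathcal C_n\ge(c/k_n)\Pi_{V_n}$ for some fixed $c>0$, there is no convergence in $\P(TL^2)$.}
Take $E=V_n\cap\ker\G_n$, which has dimension at least $k_n-p$, and let $\eta^2<c$. By \eqref{eq:and},
\[
\sup_f\bmu_n(\|u-f\|_n<\eta)\le\Prob\bigl(c\chi^2_{k_n-p}<\eta^2k_n\bigr)\to0 .
\]
By Lemma \ref{lem:top}(2), this rules out convergence.

\smallskip\emph{(b) If the graphs have $p+1$ isolated vertices, there is no convergence in $\P(TL^2)$.}
If $\dim\ker\Delta_n>k_n$ infinitely often, then $\mathcal C_n=\alpha^{-s/2}\Pi_{V_n}$ for these $n$, and (a) applies. Otherwise $\ker\Delta_n\subset V_n$ for large $n$. There is $v\in\ker\G_n$ supported on the $p+1$ isolated vertices with $\|v\|_n=1$. Since $\Delta_nv=0$, we can take $E=\R v$ and $\sigma=\alpha^{-s/4}$. For a small $\eta$ that depends only on $\sigma$, \eqref{eq:and} gives $\bmu_n(|\langle u,v\rangle_n|<2\eta)\le1/2$. On the other hand, if $f\in C(\M)$ and $\|u-f\|_n<\eta$, then
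\[
|\langle u,v\rangle_n|<\eta+\sqrt{(p+1)/n}\,\sup_\M|f|<2\eta
\]
for large $n$. Again Lemma \ref{lem:top}(2) rules out convergence.

\smallskip\emph{(c) If $\mathcal C_n\ge c(n\log n)^{-1}I$ for some fixed $c>0$, there is no uniform convergence.}
Take $E=\ker\G_n$. Then $Z$ has the law of $\sqrt n\,\Pi_E\xi$, with $\xi=(\xi_1,\dots,\xi_n)$. We have $\|\Pi_E\xi\|_{\infty,n}\ge\max_i|\xi_i|-|\xi-\Pi_E\xi|$ and $\E|\xi-\Pi_E\xi|^2\le p$. So $\|Z\|_{\infty,n}\ge\sqrt{n\log n}$ with probability tending to one. For $\eta^2<c$, \eqref{eq:and} gives $\sup_f\bmu_n(\|u-f\|_{\infty,n}<\eta)\to0$, and Lemma \ref{lem:top}(2) applies.

\smallskip
Suppose now that $\bmu_n\to\bmu$ in $\P(TL^2)$ in probability. Then neither (a) nor (b) can occur with probability bounded below along a subsequence. Indeed, the convergence would be almost sure along a further subsequence, and with positive probability the obstruction would occur infinitely often along it. Hence Lemma \ref{lem:conn}(2) and (b) show that Assumption \ref{ass} holds.

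In particular $\Lambda\ge\log n$ for large $n$. By \eqref{eq:vol} and Chernoff's inequality, all degrees are at most $C\Lambda$ with probability tending to one, whether or not $\veps\to0$. On this event $\lambda_n^n\le C\veps^{-2}$, so
\begin{equation}\label{eq:lower}
\mathcal C_n\ge c\min\{1,\veps\}^s\,\Pi_{V_n}.
\end{equation}
By (a), this forces $k_n\veps^s\to0$, which proves necessity in parts (1) and (3). Finally, suppose that $k_n=n$ and that the convergence is uniform. By Lemma \ref{lem:top}(1) and part (1), Assumption \ref{ass} holds and $\veps\to0$. Then \eqref{eq:lower} and (c) force $n\veps^s\log n\to0$, by the same subsequence argument. \qed

\subsubsection{Proof of Corollary \ref{cor}}
On a connected graph the minimizer satisfies $(\alpha+\Delta_n)^{s/2}u_n=n\sum_{j\le p}b_j\one_{\{\x_j\}}$ for some multipliers $b_j$. Separating the constant mode gives $u_n=b_0+\sum_{j=1}^pb_j\K_n(\cdot,\x_j)$, where
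\[
\sum_{j=1}^pb_j=\alpha^{s/2}b_0,\qquad b_0+\sum_{j=1}^p\K_n(\x_i,\x_j)b_j=y_i\quad(i\le p).
\]
Likewise $u_\kappa=b_0+\sum_{j=1}^pb_j\K(\cdot,\x_j)$, where now the coefficients solve this system with $\K(\x_i,\x_j)+\kappa\beta^{-s/2}\one_{\{i=j\}}$ in place of $\K_n(\x_i,\x_j)$.

The latter system is invertible. Indeed, a solution with $y=0$ satisfies
\[
\alpha^{s/2}b_0^2+\sum_{i,j=1}^p\K(\x_i,\x_j)b_ib_j+\kappa\beta^{-s/2}\sum_{j=1}^pb_j^2=0 .
\]
Each of the three terms must vanish, so $\sum_{j=1}^pb_j\delta_{\x_j}$ annihilates every eigenfunction of $-\Delta$. The $\x_j$ are almost surely distinct, so $b_1=\dots=b_p=0$, and then $b_0=0$. By Theorem \ref{thm:cov}, the discrete coefficients therefore converge to the continuum ones in probability. The same theorem gives $\K_n(\x_i,\x_j)-\K(\x_i,\x_j)\to0$ uniformly over $j\le p<i$, and the result follows. \qed

\end{document}
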